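\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Wave operators, similarity and a universal well-posedness threshold for Schr\"odinger operators with non-mixed conditions on a convex interface.}
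\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators in $\R^d$, $d\geq2$, whose wave functions and normal derivatives are multiplied by complex constants $e^{\theta_1/2}$, $e^{\theta_2/2}$ across a smooth strictly convex hypersurface. For small parameters, the wave operators exist and make this non-selfadjoint operator similar to the physical Hamiltonian, and the two propagators differ by $\cO(|\theta|)$ for all times. For a class of wells in an island, the estimate is uniform in the semiclassical parameter. For parameters of arbitrary size, we determine exactly when the Schr\"odinger equation is well posed in $L^2$: the ratio of the two constants must lie in a domain bounded by a half-line and by an arc given by Airy functions. This domain is independent of the dimension, of the hypersurface and of the potential. For a smooth non-convex interface, the equation can be ill posed with arbitrarily small parameters.
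\end{abstract}

\begin{description}
\item[AMS Subject Classification: ] 81Q12, 47A40, 35P25, 35Q41
\end{description}

\section{Introduction.}

Faraj, Mantile and Nier \cite{FMN} modified the 1D Laplacian by imposing, at the ends of an interval, conditions of the form
\begin{equation}\label{BC}
e^{-\frac{\theta_1}{2}}u_+=u_-\,,\qquad e^{-\frac{\theta_2}{2}}\partial_nu_+=\partial_nu_-\,,
\end{equation}
where $+$ and $-$ denote the exterior and interior traces. For $\theta_2=3\theta_1$ and suitable imaginary $\theta_1$, an exterior complex dilation of the modified Hamiltonian generates a contraction semigroup, which gives access to the adiabatic evolution of shape resonances. The modified operator is not selfadjoint, so its dynamics has to be compared with the physical one. Mantile \cite{Ma1} did this for positive, compactly supported potentials and small parameters. Following Kato \cite{Ka}, he constructed wave operators intertwining the two Hamiltonians, and deduced that the propagators differ by $\cO(|\theta_1|+|\theta_2|)$ uniformly in time. He then asked whether smallness is needed for a complete scattering theory, and how the comparison behaves in the semiclassical limit. The second question is studied in \cite{Ma2}, in an energy window and for polynomially small parameters.

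These works are one-dimensional. In higher dimension, the adiabatic theory of \cite{HMS} avoids interface conditions, while the interface models of \cite{MPS} are selfadjoint. The new difficulty comes from the rays tangent to the interface. Waves of frequency $k$ travelling along them have traces larger by a factor $k^{1/6}$ than those of transversal waves, so that Kato's smoothness conditions fail in the $L^2$-space of the interface, even after rescaling by powers of $k$. It is then unclear whether the modified dynamics exists at all.

We prove that the theorem of \cite{Ma1} holds in every dimension for strictly convex interfaces, and we treat both questions in this setting. In particular, we find the exact set of parameters for which the dynamics exists. Part of its boundary is produced by the glancing rays and has no counterpart in 1D.

The main tool is a trace estimate, without loss, for Helmholtz solutions which jump across the interface (Proposition \ref{P_trace}). Trace norms weighted by the distance to the glancing set go back to Tataru \cite{Ta}, and Galkowski \cite{Ga1} proved sharp estimates of this type for eigenfunctions. The role of Airy functions near a convex boundary is classical \cite{MT,SZ}. They describe the layer operators near glancing \cite{Ga2}, and have been used to locate the resonances of transmission problems with distinct wave speeds or thin barriers \cite{Ga2,Ga3}. Our proofs rely on a weighted Rellich identity and need no parametrix.

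\subsection{Non-mixed conditions on a convex interface.}

Let $d\geq2$ and let $\Omega\subset\R^d$ be a finite union of bounded convex domains with disjoint closures. We assume that $\Sigma=\partial\Omega$ is $C^\infty$ with positive principal curvatures, and denote by $n$ the outer normal. The potential $V$ is real, bounded and compactly supported. For $(\theta_1,\theta_2)\in\C^2$ we set
\begin{equation}
D(Q_{\theta_1,\theta_2}(V))=\{u\in H^2(\R^d\setminus\Sigma)\ |\ \text{(\ref{BC}) holds}\},\qquad
Q_{\theta_1,\theta_2}(V)u=-\Delta u+Vu\ \text{ off }\Sigma .
\end{equation}
The physical Hamiltonian is $H=Q_{0,0}(V)$, with resolvent $R(z)=(H-z)^{-1}$. Fix a bounded neighbourhood $U$ of $\Sigma$ and let
\begin{equation}\label{M}
M(V)=\|V\|_{L^\infty(U)}+\sup_{0<|\im z|\leq1}\la z\ra^{1/2}\|1_UR(z)1_U\|\,.
\end{equation}
By the limiting absorption principle \cite{Ag,Mu}, this is finite if
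\begin{equation}\label{Vpos}
V\geq0\,,\qquad\text{and }V\neq0\text{ when }d=2\,.
\end{equation}
In that case the truncated resolvent is also norm continuous up to both sides of the real axis, including $z=0$.

\begin{theorem}\label{T1}
Let $M(V)<\infty$. There are $\delta,C>0$, depending only on $\Sigma$, $U$ and an upper bound for $M(V)$, such that the following holds for $|\theta_1|+|\theta_2|<\delta$. The operator $-iQ_{\theta_1,\theta_2}(V)$ generates a strongly continuous group, holomorphic in the parameters, and
\begin{equation}\label{main}
\sup_{t\in\R}\big\|e^{-itQ_{\theta_1,\theta_2}(V)}-e^{-itH}\big\|\leq C(|\theta_1|+|\theta_2|)\,.
\end{equation}
The strong limits $\cW_\pm=\lim_{t\to\pm\infty}e^{itQ_{\theta_1,\theta_2}(V)}e^{-itH}$ exist, are invertible, and satisfy
\begin{equation}
Q_{\theta_1,\theta_2}(V)=\cW_\pm H\cW_\pm^{-1}\,,\qquad\|\cW_\pm-1\|\leq C(|\theta_1|+|\theta_2|)\,.
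\end{equation}
\end{theorem}

Only the resolvent near $\Sigma$ enters the constants. This makes the result uniform in the semiclassical limit for a class of trapping potentials (Theorem \ref{T3}).

To describe large parameters, introduce
\begin{equation}
\kappa=e^{\frac{\theta_2-\theta_1}{2}}\,,\qquad\alpha(p)=\Ai(-p)\,,\qquad\beta(p)=\Bi(-p)+i\Ai(-p)\,,
\end{equation}
and
\begin{equation}
m_-=\alpha'/\alpha\,,\qquad m_+=\beta'/\beta\,,\qquad q=m_+/m_-\,.
\end{equation}
Let $0<p_1'<p_1<p_2'<p_2<\dots$ be the zeros $p_j'$ of $\alpha'$ and $p_j$ of $\alpha$. The curve $\mathcal C_1=q((p_1',p_1))$ is a simple arc joining $\infty$ to $0$ in the fourth quadrant (see Subsection \ref{S_Airy}). We define
\begin{equation}
\cD=\text{the component of }\{\re\kappa>0\}\setminus\mathcal C_1\text{ which contains }1 .
\end{equation}

\begin{theorem}\label{T2}
Let $\Omega$ be connected and $(\theta_1,\theta_2)\in\C^2$. Then $-iQ_{\theta_1,\theta_2}(V)$ generates a strongly continuous semigroup on $L^2(\R^d)$ if and only if $\kappa\in\cD$. It generates a group if and only if $\kappa$ and $\bar\kappa$ both belong to $\cD$.
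\end{theorem}

Numerically, $-\arg\kappa$ increases along $\mathcal C_1$ from about $80.2^\circ$ to about $86.2^\circ$. Thus the group exists for $|\arg\kappa|\leq80^\circ$ and does not exist for $|\arg\kappa|\geq87^\circ$, whatever $d$, $\Sigma$ and $V$ are. Under (\ref{Vpos}), when the group exists, eigenvalues and spectral singularities are the only possible further obstructions to a complete scattering theory (Corollary \ref{C_scat}).

Section \ref{S_res} contains the trace and resolvent estimates. Theorems \ref{T1} and \ref{T2} are proved in Sections \ref{S_sim} and \ref{S_large}. Section \ref{S_further} treats the semiclassical regime and shows that smoothness of $\Sigma$ alone is not enough for Theorem \ref{T1}.

\subsection{Notation}

Scalar products are linear in the first variable, $\la x\ra=(1+|x|^2)^{1/2}$, and $\C^+$ is the open upper half-plane. We write $\lesssim$ and $\simeq$ for one- and two-sided inequalities up to constants. Operator remainders $\cO(\cdot)$ refer to the operator norm. The Cauchy data of $u$ are $T_\pm u=(u_\pm,\partial_nu_\pm)$; when they agree, we write $Tu=(\gamma u,\Gamma u)$. With $L_0=1-\Delta_\Sigma$, we set
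\begin{equation}
\Lambda_z=\big(|L_0-z|+L_0^{2/3}\big)^{1/2},\qquad
|(a_0,a_1)|_z^2=\|\Lambda_z^{1/2}a_0\|_{L^2(\Sigma)}^2+\|\Lambda_z^{-1/2}a_1\|_{L^2(\Sigma)}^2\,,
\end{equation}
and $\|Y\|_z=\|\Lambda_z^{-1/2}Y\Lambda_z^{1/2}\|$ for operators $Y$ on $\Sigma$. In $\C^+$, the holomorphic weight $\tilde\Lambda_z=(L_0-z-iL_0^{2/3})^{1/2}$ gives uniformly equivalent norms.

\section{Layer potentials and Krein-like resolvent formulas.}\label{S_res}

Let $G$ be the multiplication by $e^{-\theta_1/2}$ in $\Omega$ and by $1$ outside. Then
\begin{equation}\label{gauge}
Q_{\theta_1,\theta_2}(V)=GQ_\kappa G^{-1},
\end{equation}
where $Q_\kappa$ is defined by the conditions $u_+=u_-$, $\partial_nu_+=\kappa\,\partial_nu_-$.

For $z\notin\R$, let $S(z)=R(z)\gamma^*$ be the single layer potential. The function $u=S(z)\phi$ satisfies $u_+=u_-$ and $\partial_nu_--\partial_nu_+=\phi$. We set
\[
K(z)\phi=\partial_nu_-+\partial_nu_+\,,\qquad\rho=\frac{1-\kappa}{1+\kappa}\quad(\kappa\neq-1),
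\]
so that
\begin{equation}\label{defect}
(1-\rho K(z))\phi=(1+\rho)(\kappa\,\partial_nu_--\partial_nu_+)\,.
\end{equation}
An index $0$ on $R$ or $K$ refers to $V=0$. The operator $K_0(z)$ is twice the adjoint double layer operator, which is pseudodifferential of order $-1$, and
\begin{equation}\label{KV}
K(z)=K_0(z)-2\Gamma R_0(z)VS(z)\,.
\end{equation}
Hence $K(z)$ maps $H^{-1/2}(\Sigma)$ into $H^{1/2}(\Sigma)$ and is compact in $H^{-1/2}(\Sigma)$. Moreover $S(z)$ maps $H^{1/2}(\Sigma)$ into $H^2(\R^d\setminus\Sigma)$. Any solution of $(Q_\kappa-z)u=f$ has the form $R(z)f+S(z)\phi$, and the interface condition reads $(1-\rho K(z))\phi=2\rho\Gamma R(z)f$. So, whenever $1-\rho K(z)$ is invertible,
\begin{equation}\label{Krein}
(Q_\kappa-z)^{-1}=R(z)+2\rho\,S(z)(1-\rho K(z))^{-1}\Gamma R(z)\,.
\end{equation}

\subsection{Trace estimates near the glancing set.}\label{S_trace}

\begin{proposition}\label{P_trace}
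Let $z=\lambda+i\eta$ with $\lambda\in\R$, $|\eta|\leq1$, and let $k=\la\lambda\ra^{1/2}$. If $u\in H^2(U\setminus\Sigma)$ and $(-\Delta-z)u=F$ off $\Sigma$, then
\begin{equation}\label{trace}
|T_+u|_z+|T_-u|_z\lesssim|T_+u-T_-u|_z+k^{1/2}\|u\|_{L^2(U)}+k^{-1/2}\|F\|_{L^2(U)}\,,
\end{equation}
with a constant depending only on $\Sigma$ and $U$.
\end{proposition}

We first rewrite the problem and prove two lemmas. Use normal coordinates $x=y+rn(y)$ in a collar $\{|r|\leq2r_0\}\subset U$. Multiply $u$ by a cutoff in $r$, equal to $1$ for $|r|\leq r_0/2$ and supported in $|r|<r_0$, and include the commutator and the term $i\eta u$ in $F$. Away from $\Sigma$ one has the interior estimate $\|\nabla u\|\lesssim k\|u\|+k^{-1}\|F\|$, so this increases the right side of (\ref{trace}) by at most a constant factor.

If $dx=J\,dr\,d\sigma(y)$, then $J^{1/2}(-\Delta)J^{-1/2}=-\partial_r^2+L(r)$. Here $L(r)$ is a smooth family of selfadjoint elliptic second order operators in $L^2(\Sigma)$, and $L(0)-L_0$ is bounded. The principal symbol $\ell$ of $L(r)$ is the dual metric of the parallel hypersurface, so strict convexity gives
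\begin{equation}\label{convex}
-\partial_r\ell\geq c\,\ell\,,\qquad c>0\,.
\end{equation}
For large positive $\lambda$ we pass to the Airy scale:
\[
h=\lambda^{-1/2},\qquad\eps=h^{1/3},\qquad r=\eps^2s,\qquad A=h^2L(r),\qquad P=\eps^{-2}(1-A)\,.
\]
Primes on vectors and operators denote $s$-derivatives. The $L^2(\Sigma)$-valued functions $v=\eps^{-1}J^{1/2}u$ and $f=-\eps^3J^{1/2}F$ satisfy
\begin{equation}\label{ode}
v''+P(s)v=f\,,\qquad s\neq0\,.
\end{equation}
For $X=(v,v')$ set $|X(s)|^2=\|\la P\ra^{1/4}v\|^2+\|\la P\ra^{-1/4}v'\|^2$, with $P=P(s)$, and
\begin{equation}
\cE=|X(0^+)-X(0^-)|\,\big(|X(0^+)|+|X(0^-)|\big)+\int\big(\eps\|v\|^2+\eps^{-1}\|f\|^2\big)\,ds\,.
\end{equation}
Since $\Lambda_z^2\simeq\eps^{-4}\la P(0)\ra$, we have $|X(0^\pm)|\simeq|T_\pm u|_z$, and the same holds for the jumps. The integral in $\cE$ is comparable to $k\|u\|^2+k^{-1}\|F\|^2$.

Choose a smooth nondecreasing $\tau$, with $\tau(x)=x$ for $|x|\leq3$ and $\tau'=0$ for $|x|\geq4$. By the functional calculus \cite[Chapter 14]{Zw}, $\tau(A)$ is a constant plus a semiclassical pseudodifferential operator of order $-\infty$, smooth in $r$. Put $\tilde P=\eps^{-2}(1-\tau(A))$ and $B=\tilde P'=-\partial_r\tau(A)$. The symbolic calculus gives
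\begin{equation}\label{B1}
\|B\|\lesssim1,\qquad\|[\tilde P,B]\|+\|B'\|+\|B''\|\lesssim\eps,\qquad(P'-B)1_{\{A\leq2\}}=\cO(h),
\end{equation}
while (\ref{convex}) and G\aa rding's inequality give
\begin{equation}\label{B2}
B+1_{\{|A-1|\geq1/4\}}\geq c>0\,.
\end{equation}
We call \emph{symbol} a real function $\varphi$, possibly depending on parameters, which is constant on $(-\infty,-\eps^{-2}]$ and satisfies $|\varphi^{(j)}(p)|\leq C_j\la p\ra^{-j}$ uniformly.

\begin{lemma}\label{L_calc}
Let $\varphi$ be a symbol and $\Phi=\varphi(P)$. Then, for $j=1,2,3$,
\[
[B,\Phi]=\cO(\eps),\qquad\partial_s^j\Phi=B^j\varphi^{(j)}(P)+\cO(\eps),\qquad P\Phi'=BP\varphi'(P)+\cO(\eps)\,.
\]
In particular $\|\Phi'\la P\ra\|\lesssim1$. If $\varphi(-\infty)=0$, then also $(P\Phi)'=B\,(p\varphi)'(P)+\cO(\eps)$.
\end{lemma}

\begin{proof}
We have $\Phi=\varphi(\tilde P)$. Since $\|\tilde P\|\lesssim\eps^{-2}$, we may give $\varphi$ compact support and keep the derivative bounds. Duhamel's formula and (\ref{B1}) yield
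\[
[B,e^{it\tilde P}]=\cO(\eps|t|),\qquad\partial_s^je^{it\tilde P}=(itB)^je^{it\tilde P}+\cO(\eps|t|\la t\ra^j),
\]
and for $j=1$ the remainder is $\cO(\eps t^2)$. The first two claims follow by Fourier inversion, because $\int|t|\la t\ra^3|\hat\varphi|\,dt\lesssim\|\varphi'\|_{H^4}\lesssim1$. The last claim follows in the same way from $\|(p\varphi)''\|_{H^1}\lesssim1$. For the third, subtract $\varphi(-\infty)$, write $P\Phi'=(P\Phi)'-P'\Phi$, and use (\ref{B1}).
\end{proof}

Fix a smooth $\psi>0$, with $\psi(p)=1$ for $p\leq0$ and $\psi(p)=1/p$ for $p\geq2$. Set
\[
\Psi=\psi(P),\qquad e(s)=\|\Psi v'\|^2+\|\la P\ra^{1/2}\Psi v\|^2\geq|\Psi X(s)|^2 .
\]

\begin{lemma}\label{L_est}
There is $N_0$ such that, for small $\eps$ and $N_0\leq N\leq\eps^{-2}$,
\begin{equation}\label{est}
\int e\,ds+\sum_{s\in\mathbb Z}|\Psi X(s^\pm)|^2+\sup_{s>0}|X(s)|^2+N^{-1/2}\int_0^N\|v\|^2ds\lesssim\cE\,.
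\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi=\varphi(P)$ with $\varphi$ a symbol. Since $\Phi$ commutes with $P$, equation (\ref{ode}) gives, for $s\neq0$, the identity
\begin{equation}\label{I}
\big(\re\la\Phi v,v'\ra-\tfrac12\la\Phi'v,v\ra\big)'=\la\Phi v',v'\ra-\la P\Phi v,v\ra-\tfrac12\la\Phi''v,v\ra+\re\la\Phi v,f\ra\,.
\end{equation}
If $\varphi(-\infty)=0$, the weighted Rellich functional
\[
\cF=\la\Phi v',v'\ra+\la P\Phi v,v\ra-\re\la\Phi'v,v'\ra+\tfrac12\la\Phi''v,v\ra
\]
likewise satisfies
\begin{equation}\label{II}
\cF'=\la Zv,v\ra+\re\la2\Phi v'-\Phi'v,f\ra,\qquad Z=(P\Phi)'+\tfrac12(P\Phi'+\Phi'P)+\tfrac12\Phi'''.
\end{equation}
The quantity differentiated in (\ref{I}) is a quadratic form in $X$ bounded by $C|X|^2$. So is $\cF$ if $|\varphi|\lesssim\la p\ra^{-1/2}$. Their jumps at $s=0$ are therefore $\cO(\cE)$.

\emph{Choice of the weight.} Let $\varphi_0(p)=\int_0^1\la pt^2\ra^{-1}dt$. Then
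\[
\varphi_0+2p\varphi_0'=\la p\ra^{-1},\qquad|\varphi_0^{(j)}|\lesssim\la p\ra^{-\frac12-j},\qquad\lim_{p\to+\infty}\sqrt p\,\varphi_0(p)=c_0>0\,.
\]
Take a smooth $\zeta$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[-\frac12,\infty)$. For $1\leq N\leq\eps^{-2}$, the functions
\[
\varphi(p)=N^{-\frac12}\varphi_0(p/N)\,\zeta(\eps^2p),\qquad\mu(p)=N^{-\frac14}\la p/N\ra^{-\frac12}\zeta(\eps^2p)
\]
are symbols, uniformly in $N$. They satisfy $\varphi+2p\varphi'=\mu^2+\cO(\eps)$ and $\varphi'''=g\mu^2+\cO(\eps)$, with $|g|\lesssim N^{-3}$. By Lemma \ref{L_calc},
\[
Z=\mu(P)\big(B+\tfrac12B^3g(P)\big)\mu(P)+\cO(\eps)\,.
\]
Since $N^{-1/2}\la p/N\ra^{-1}\lesssim\eps$ for $|p|\geq\eps^{-2}/4$, (\ref{B2}) shows that, for $N\geq N_0$ with $N_0$ large,
\begin{equation}\label{Zpos}
Z\geq cN^{-\frac12}\la P/N\ra^{-1}-C\eps\,.
\end{equation}
As $p\varphi^2$ is bounded, integrating (\ref{I}) with the symbol $\varphi^2$ gives $\eps\int\|\Phi v'\|^2\lesssim\cE$. So the last term of $\cF'$ has $L^1$-norm $\cO(\cE)$. Integrating (\ref{II}) over $\R\setminus\{0\}$ and over $(s,\infty)$, we get
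\begin{equation}\label{Mourre}
\int\|\la P/N\ra^{-1/2}v\|^2ds\lesssim N^{1/2}\cE,\qquad\cF(s)\leq C\cE\quad(s>0).
\end{equation}
From now on $\cF$ refers to $N=N_0$.

\emph{The glancing and elliptic regions.} Integrate (\ref{I}) with the symbol $\psi^2$. We have $\la p\ra\psi^2\leq-p\psi^2+C\la p\ra^{-1}$. By Lemma \ref{L_calc} we also have $|\la(\Psi^2)''v,v\ra|\lesssim\|\la P\ra^{-1/2}v\|^2+\eps\|v\|^2$. Hence (\ref{Mourre}) gives $\int e\lesssim\cE$.

Let $I$ be an open unit interval not containing $0$, let $s_0$ be one of its endpoints, and put $\Theta=\la P(s_0)\ra^{1/2}$. The spectral theorem and the 1D Sobolev inequality give
\begin{equation}\label{Sob}
\|\Theta^{1/2}w(s_0)\|^2\lesssim\int_I\|\Theta w\|\big(\|\Theta w\|+\|w'\|\big),\qquad
\|\Theta^{-1/2}y(s_0)\|^2\lesssim\int_I\|y\|\big(\|y\|+\|\Theta^{-1}y'\|\big).
\end{equation}
By ellipticity, the graph norms of $P(s)$, $s\in I$, are uniformly equivalent. So $\Theta$ may be replaced by $\la P(s)\ra^{1/2}$ in the integrals. Take $w=\Psi v$ and $y=\Psi v'$, so that $w'=\Psi v'+\Psi'v$ and $y'=\Psi'v'-P\Psi v+\Psi f$. Since $\Psi'\Psi^{-1}$ is bounded by Lemma \ref{L_calc}, we obtain $|\Psi X(s_0)|^2\lesssim\int_I(e+\|f\|^2)$. This bounds the sum in (\ref{est}), and also $\sup_s|\Psi X(s)|^2$.

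\emph{The hyperbolic region.} Both $\la p\ra^{1/2}\varphi$ and $p\la p\ra^{-1/2}\varphi$ are bounded and tend to $c_0$ at $+\infty$. The last two terms of $\cF$ are $\cO(\|v\|\,|X|)$, and $\psi$ is bounded below on every half-line $(-\infty,p]$. Thus, for each $\sigma>0$,
\begin{equation}\label{Fasym}
\big|\cF(s)-c_0|X(s)|^2\big|\leq\sigma|X(s)|^2+C_\sigma|\Psi X(s)|^2 .
\end{equation}
With (\ref{Mourre}), this gives $|X(s)|^2\lesssim\cE$ for $s>0$. The last bound in (\ref{est}) follows by integrating $\|v\|^2\lesssim\|\la P/N\ra^{-1/2}v\|^2+N^{-1/2}|X|^2$.
\end{proof}

\begin{proof}[Proof of the Proposition \ref{P_trace}]
For $\lambda\geq\lambda_0$ with $\lambda_0$ large, Lemma \ref{L_est} gives $|X(0^+)|^2\lesssim\cE$, and (\ref{trace}) follows by Young's inequality.

For $\lambda\leq\lambda_0$ we have $\Lambda_z^2\simeq L_0+k^2$. Put $a=|T_+u|_z+|T_-u|_z$ and $E=\|\nabla u\|^2+k^2\|u\|^2$, the gradient being taken off $\Sigma$. The trace theorem with parameter gives $a^2\lesssim E+k^{-2}\|F\|^2$. Green's formula gives $E\lesssim|T_+u-T_-u|_z\,a+\|u\|^2+\|F\|\|u\|$. These two inequalities imply (\ref{trace}).
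\end{proof}

\subsection{Resolvent analysis.}

For $z\notin\R$ and $j=(j_0,j_1)\in C^\infty(\Sigma)^2$, let $u_j\in H^2(\R^d\setminus\Sigma)$ be the solution of $(-\Delta+V-z)u_j=0$ off $\Sigma$ with $T_+u_j-T_-u_j=j$. In particular $S(z)\phi=u_{(0,-\phi)}$. By Green's formula,
\begin{equation}\label{dual}
\la u_j,g\ra=\la j_0,\Gamma R(\bar z)g\ra-\la j_1,\gamma R(\bar z)g\ra,\qquad\text{so that}\qquad\sup_{|j|_z=1}|\la u_j,g\ra|=|TR(\bar z)g|_z\,.
\end{equation}

\begin{lemma}\label{L_layer}
Let $0<|\im z|\leq1$, $k=\la z\ra^{1/2}$, and assume
\begin{equation}\label{Mz}
\|V\|_{L^\infty(U)}+k\|1_UR(z)1_U\|\leq M\,.
\end{equation}
Then, with constants depending only on $\Sigma$, $U$ and $M$,
\begin{equation}\label{layer}
|TR(z)1_Ug|_z\lesssim k^{-1/2}\|g\|,\qquad|T_\pm u_j|_z+k^{1/2}\|u_j\|_{L^2(U)}\lesssim|j|_z\,.
\end{equation}
\end{lemma}

\begin{proof}
The first bound is (\ref{trace}) for $R(z)1_Ug$, which has no jump. It holds for $\bar z$ as well, so (\ref{dual}) gives the bound on $\|u_j\|_{L^2(U)}$. Now apply (\ref{trace}) to $u_j$.
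\end{proof}

\begin{proposition}\label{P_res}
Let $0<\eta_0\leq1$ and assume (\ref{Mz}) on the line $\im z=\eta_0$. Then, for $|\eta|\geq\eta_0$,
\begin{equation}\label{smooth}
\sup_{\lambda\in\R}\|K(\lambda+i\eta)\|_{\lambda+i\eta}\lesssim1,\qquad\int_\R|TR(\lambda+i\eta)g|_{\lambda+i\eta}^2\,d\lambda\lesssim\|g\|^2,
\end{equation}
with constants depending only on $\Sigma$, $U$ and $M$.
\end{proposition}

\begin{proof}
Conjugate the maps $j\mapsto T_\pm u_j$ by $\mathrm{diag}(\tilde\Lambda_z^{1/2},\tilde\Lambda_z^{-1/2})$. Their matrix elements between finite sums of eigenfunctions of $L_0$ are holomorphic and polynomially bounded in $\im z\geq\eta_0$. By the Phragm\'en--Lindel\"of principle and complex conjugation, the bound $|T_\pm u_j|_z\lesssim|j|_z$ extends to $|\im z|\geq\eta_0$. This contains the first claim.

Green's formula now gives $|\im z|\,\|u_j\|^2\lesssim|j|_z^2$, and hence $|TR(z)g|_z^2\lesssim|\im z|^{-1}\|g\|^2$ by (\ref{dual}). For $z=\lambda+i\eta$, $\eta\geq\eta_0$, we have $R(z)-R(\bar z)=2i\eta R(z)R(\bar z)$. As in \cite{Ka}, it follows that
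\begin{equation}\label{diff}
\int|T(R(z)-R(\bar z))g|_z^2\,d\lambda\lesssim\eta\int\|R(\bar z)g\|^2d\lambda=\pi\|g\|^2 .
\end{equation}
Expand the traces in eigenfunctions of $L_0$. If $g$ has bounded spectral support, the coefficients of $TR(z)g$ and of $TR(\bar z)g$ belong, as functions of $\lambda$, to opposite Hardy spaces. The Riesz projections therefore separate them. For the eigenvalue $\nu$, the weights in (\ref{diff}) are equivalent to $(|\lambda-\nu|+\eta+\nu^{2/3})^{\pm1/2}$. These satisfy the $A_2$ condition uniformly in $\nu$ and $\eta$, so the Riesz projections are uniformly bounded in the weighted spaces \cite{HMW}. Summing over $\nu$ proves the second claim for such $g$, and Fatou's lemma extends it to all $g$.
\end{proof}

\section{Similarity and uniform-in-time estimates.}\label{S_sim}

\begin{proposition}\label{P_dyn}
Let either $\omega=0$ and $M(V)<\infty$, or $\omega\geq1$ and $V=0$. Assume
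\begin{equation}\label{inv}
\|(1-\rho K(z))^{-1}\|_z\leq C_1
\end{equation}
for $\im z>\omega$. Then $-iQ_\kappa$ generates a strongly continuous semigroup, and
\[
\|e^{-itQ_\kappa}-e^{-itH}\|\lesssim C_1|\rho|\,e^{\omega t},\qquad t\geq0\,.
\]
\end{proposition}

\begin{proof}
Proposition \ref{P_res} applies with every $\eta_0$ in the first case, and with $\eta_0=1$ in the second. By (\ref{Krein}),
\begin{equation}\label{H1}
\big\la\big((Q_\kappa-z)^{-1}-R(z)\big)f,g\big\ra=2\rho\,\big\la(1-\rho K(z))^{-1}\Gamma R(z)f,\gamma R(\bar z)g\big\ra .
\end{equation}
By (\ref{smooth}) and the Cauchy--Schwarz inequality, this function lies in the Hardy class $H^1$ of the half-plane $\im z>\omega$, with norm $\lesssim C_1|\rho|\,\|f\|\|g\|$. It thus equals $i\int_0^\infty e^{itz}\la\mathcal R(t)f,g\ra\,dt$, where $\mathcal R(t)$ is weakly continuous and $\|\mathcal R(t)\|\lesssim C_1|\rho|e^{\omega t}$. So the resolvent of the densely defined operator $Q_\kappa$ is the Laplace transform of $e^{-itH}+\mathcal R(t)$. Differentiation in $z$ gives the Hille--Yosida estimates, and uniqueness of the Laplace transform identifies the semigroup.
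\end{proof}

\begin{proposition}\label{P_wave}
Let $M(V)<\infty$ and assume (\ref{inv}) for all $z\notin\R$. Then $-iQ_{\theta_1,\theta_2}(V)$ generates a bounded group, the wave operators $\cW_\pm$ exist and are invertible, and $Q_{\theta_1,\theta_2}(V)=\cW_\pm H\cW_\pm^{-1}$.
\end{proposition}

\begin{proof}
Write $Q=Q_{\theta_1,\theta_2}(V)$. Complex conjugation exchanges $(\kappa,z,t)$ with $(\bar\kappa,\bar z,-t)$. So the assumption also holds for $\bar\kappa$, and Proposition \ref{P_dyn} gives a bounded group. By Green's formula, $Q^*$ is conjugate to $Q_{\bar\kappa}$ through a piecewise constant function.

Since $M(V)<\infty$, the operator $1_U$ is $H$-smooth \cite{Ka}. By (\ref{Krein}), (\ref{layer}) and (\ref{smooth}), it follows that $\int\|1_U(Q_\kappa-\lambda-i\eta)^{-1}g\|^2d\lambda\lesssim\|g\|^2$ for $0<|\eta|\leq1$. Plancherel's theorem then gives
\begin{equation}\label{decay}
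\int_\R\|1_Ue^{-itY}g\|^2dt\lesssim\|g\|^2,\qquad Y\in\{H,Q,Q^*\}.
\end{equation}
Let $\chi\in C_c^\infty(U)$ be equal to $1$ near $\Sigma$, and let $(Y_1,Y_2)$ be $(H,Q)$ or $(Q,H)$. Multiplication by $1-\chi$ maps $D(Y_1)$ into $D(Y_2)$. For $g\in D(Y_1)$,
\[
\frac d{dt}\,e^{itY_2}(1-\chi)e^{-itY_1}g=ie^{itY_2}1_U[\Delta,\chi]e^{-itY_1}g\,.
\]
Apply (\ref{decay}) to $g$ and to $Y_1g$. This shows that $\chi e^{-itY_1}g\to0$ as $|t|\to\infty$ and, by interior elliptic regularity, that $\|[\Delta,\chi]e^{-itY_1}g\|$ is square integrable in $t$. By (\ref{decay}) for $Y_2^*$ and duality, the time integral of the right side converges in norm. Hence $e^{itY_2}e^{-itY_1}$ has strong limits at $\pm\infty$. The limits for the two choices of $(Y_1,Y_2)$ are mutually inverse and intertwine the groups.
\end{proof}

\subsection{Proof of the Theorem \ref{Theorem1}.}\label{S_T1}

By Proposition \ref{P_res}, $\|K(z)\|_z\leq C_0$ for all $z\notin\R$, with $C_0$ depending only on $\Sigma$, $U$ and the bound for $M(V)$. Thus (\ref{inv}) holds with $C_1=2$ when $|\rho|\leq1/(2C_0)$. Since $|\rho|+\|G-1\|\lesssim|\theta_1|+|\theta_2|$ for small parameters, (\ref{main}) follows from (\ref{gauge}) and Proposition \ref{P_dyn}, applied to $\kappa$ and $\bar\kappa$. Holomorphy follows from the Fourier inversion of (\ref{H1}). Proposition \ref{P_wave} gives the wave operators, and the bound on $\cW_\pm-1$ follows from (\ref{main}).\ \rule{0.5em}{0.5em}

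\section{Parameters of arbitrary size.}\label{S_large}

In this section $\Omega$ is connected, and we take for $U$ a ball containing $\overline\Omega$ and $\supp V$.

\subsection{The Airy model.}\label{S_Airy}

We use the standard properties of Airy functions in \cite[Chapter 9]{DLMF}. The functions $\alpha(p+s)$ and $\beta(p+s)$ solve $y''+(p+s)y=0$. For $p\in\C^+$ they decay rapidly at $-\infty$ and at $+\infty$ respectively. Let $y_p$ be equal to $\alpha(p+s)/\alpha(p)$ for $s<0$ and to $\beta(p+s)/\beta(p)$ for $s>0$. Then
\begin{equation}\label{Weyl}
\pm\im m_\pm(p)=\im p\int_{\pm s>0}|y_p|^2ds>0\,.
\end{equation}
For real $p$, the Wronskian relation gives $\im m_+=1/(\pi|\beta|^2)$. Hence $\cot\arg m_+=\frac\pi2(|\beta|^2)'$. From
\[
|\beta(p)|^2=\pi^{-3/2}\int_0^\infty t^{-1/2}e^{-pt-t^3/12}\,dt
\]
we see that $\arg m_+$ decreases from $\pi$ to $\pi/2$, with negative derivative. The real function $m_-$ is negative exactly on the intervals $(p_j',p_j)$.

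So the part of $q(\R)$ in the open right half-plane consists of the arcs $\mathcal C_j=q((p_j',p_j))$, each running from $\infty$ to $0$. On them $\arg q=\arg m_+-\pi$. The arcs therefore lie in disjoint sectors of the fourth quadrant, which tend monotonically to the negative imaginary axis. In particular,
\begin{equation}\label{disjoint}
\cD\cap q(\R)=\emptyset\,.
\end{equation}

\begin{lemma}\label{L_Airy}
Let $\kappa\neq0$. If $|m_+-\kappa m_-|\geq c\im m_+$ in $\C^+$ for some $c>0$, then $\kappa\in\cD$.
\end{lemma}

\begin{proof}
Take $p=p_j+w/\sqrt{p_j}$ with $w\in\C^+$, and let $j\to\infty$. Then $m_+/\sqrt{p_j}\to i$ and $m_-/\sqrt{p_j}\to\cot w$, so $|i-\kappa\cot w|\geq c$. The values $\cot w$ are dense in the lower half-plane, and therefore $\re\kappa>0$. The assumption extends to real $p$ by continuity, so $\kappa\notin q(\C^+\cup\R)$.

It remains to show that $q(\C^+)$ contains the region $\mathcal G_j$ between $\mathcal C_j$ and $\mathcal C_{j+1}$. As $p\to\infty$ in $\C^+$, we have $m_+\sim i\sqrt p$. If $\arg p$ stays away from $0$, then $m_-\sim-i\sqrt p$ and $q\to-1$. If $\arg p\to0$, then $\im m_-<0$ shows that $q$ has no limit point with positive real part. Hence $q(\C^+)\cap\mathcal G_j$ is both open and closed in $\mathcal G_j$. It is not empty, because $q$ maps the upper side of $(p_j',p_j)$ to the left side of the oriented arc $\mathcal C_j$, which lies in $\mathcal G_j$.
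\end{proof}

\subsection{High energy estimates.}

\begin{lemma}\label{L_high}
Let $\kappa\in\cD$. For $0<\im z\leq1$ and $|z|$ large enough,
\begin{equation}\label{high}
\|\Lambda_z^{-1/2}\phi\|\leq C_\kappa\|\Lambda_z^{-1/2}(1-\rho K_0(z))\phi\|\,.
\end{equation}
\end{lemma}

\begin{proof}
Take $V=0$, so that (\ref{Mz}) holds uniformly for $|z|\geq1$. If (\ref{high}) fails, then by (\ref{defect}) there are sequences $z=\lambda+i\eta$ and $u=S(z)\phi$, with $\phi$ smooth and $|\lambda|\to\infty$, such that
\[
|T_+u|_z+|T_-u|_z=1,\qquad\|\Lambda_z^{-1/2}(\partial_nu_+-\kappa\,\partial_nu_-)\|\to0\,.
\]

Suppose first that $\lambda\to-\infty$. Let $E_\pm$ be the exterior and interior integrals of $|\nabla u|^2+|\lambda||u|^2$. Green's formula gives $|E_++\kappa E_-|\lesssim\|u\|^2+o(1)$. Since $\re\kappa>0$, we get $E_\pm\to0$, and then $|T_\pm u|_z\to0$, a contradiction.

Let now $\lambda\to+\infty$, and use the notation of Subsection \ref{S_trace}. All limits are taken along a fixed free ultrafilter. By (\ref{layer}) we have $\cE\lesssim1$. Also $f=-i\eta\eps^4v$ for $|r|\leq r_0/2$, and
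\begin{equation}\label{approxBC}
v(0^+)=v(0^-),\qquad\la P\ra^{-1/4}\big(v'(0^+)-\kappa v'(0^-)\big)\to0\,.
\end{equation}
We show that $|X(0^\pm)|\to0$, which is again a contradiction.

\emph{Step 1: the radiation condition.} Put
\[
D(s)=\|\la P\ra^{-1/4}v'-i\la P\ra^{1/4}v\|^2=|X|^2-2\im\la v',v\ra,\qquad\cF_1=\cF-2c_0\im\la v',v\ra\,.
\]
Fix a small $\delta>0$. Away from the diagonal, the kernel of $R_0(z)$ is $e^{i|x-y|/h}$ times a semiclassical amplitude. So, near the shell $\delta\leq r\leq2\delta$, the semiclassical wavefront set of $u$ contains only covectors $\xi=(x-y)/|x-y|$ with $y\in\Sigma$. By convexity, their normal component is at least $r/|x-y|\geq c_\delta>0$.

On the shell, $v$ is therefore microlocalized where $1-A\geq c_\delta^2$, and $h\partial_rv=i(1-A)_+^{1/2}v$ up to a relative error $\cO(h)$ in $L^2$. Hence the mean value of $D$ over $\delta\eps^{-2}\leq s\leq2\delta\eps^{-2}$ tends to $0$. By (\ref{est}) and (\ref{Fasym}), so does the mean value of $\cF_1$.

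On $0<s<2\delta\eps^{-2}$, (\ref{II}) and (\ref{Zpos}) give $\cF_1'\geq-C\eps\|v\|^2-C\eps^4$. The last bound in (\ref{est}) then shows that $\lim\cF_1(s)\leq C\delta^{1/2}$ for every fixed $s\geq0^+$. Letting $\delta\to0$ and using (\ref{Fasym}), we obtain, for every $\sigma>0$,
\begin{equation}\label{out}
\lim D(s)\leq\sigma+C_\sigma\lim|\Psi X(s)|^2,\qquad s\geq0^+,
\end{equation}
with $C_\sigma$ independent of $s$. By (\ref{est}), $\lim|\Psi X(s)|$ tends to $0$ as $s\to\pm\infty$ through the integers. So does $\lim D(s)$ as $s\to+\infty$.

\emph{Step 2: the glancing region.} Let $\chi,\chi_1\in C_c^\infty(\R)$ be real, with $\chi_1=1$ near $\supp\chi$. Put $P_0=P(0)$ and $E_s=P_0\chi_1(P_0)+sB(0)$. By Taylor's formula, (\ref{B1}) and Lemma \ref{L_calc},
\begin{equation}\label{inter}
\chi(P_0)P(s)=E_s\chi(P_0)+\cO(\eps)
\end{equation}
for bounded $s$. Consequently $\chi(P_0)g(P(s))-g(E_s)\chi(P_0)\to0$ in norm whenever $g$ is continuous and $g(p)=o(|p|)$ at infinity. Indeed, this holds for resolvents, hence for $g\in C_0(\R)$, and then for $(p-i)g$ by (\ref{inter}).

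In the Hilbert ultrapower of $L^2(\Sigma)$, the sequences $P_0\chi_1(P_0)$ and $B(0)$ induce commuting bounded selfadjoint operators. By the spectral theorem we regard them as multiplications by functions $p$ and $b$. By (\ref{B2}), $b\geq c$ on the range of the operator induced by $\chi(P_0)$. Since $\eps v$ and $f$ tend to $0$ in $L^2$, (\ref{ode}) and (\ref{inter}) show that the class $Y(s)$ of $\chi(P_0)v(s)$ is well defined and satisfies
\[
Y''+(p+bs)Y=0\quad(s\neq0),\qquad Y(0^+)=Y(0^-),\qquad Y'(0^+)=\kappa Y'(0^-)\,.
\]
By Step 1 and the intertwining relation above, $Y(s)\to0$ as $s\to-\infty$, and
\[
\la p+bs\ra^{-1/4}Y'(s)-i\la p+bs\ra^{1/4}Y(s)\to0\quad\text{as }s\to+\infty,
\]
in both cases through the integers. Along subsequences these limits hold almost everywhere.

Put $x=b^{-2/3}(p+bs)$. By the asymptotics of the Airy functions, almost every scalar component of $Y$ is a multiple of $\alpha(x)$ for $s<0$ and of $\beta(x)$ for $s>0$. By (\ref{disjoint}), $\alpha\beta'-\kappa\alpha'\beta$ has no real zero. The interface conditions thus force $Y=0$, which means
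\begin{equation}\label{glance}
|\chi(P_0)X(0^\pm)|\to0\,.
\end{equation}

\emph{Step 3: the elliptic region.} Let $\Psi_N=\psi_1(P/N)$, where $\psi_1$ is smooth with values in $[0,1]$, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Then
\[
\la\Psi_N^2v',v\ra'=\|\Psi_Nv'\|^2+\||P|^{1/2}\Psi_Nv\|^2+\la(\Psi_N^2)'v',v\ra+\la\Psi_N^2f,v\ra\,.
\]
Lemma \ref{L_calc} bounds the third term on the right by
\[
\|\Psi_N'v'\|\|\Psi_Nv\|+\|\Psi_Nv'\|\|\Psi_N'v\|\lesssim N^{-1/2}e+\eps\,e^{1/2}\|v\|\,,
\]
and the fourth is at most $e^{1/2}\|f\|$. Let $I_\pm$ be the integrals of the first two terms over $\pm s>0$. We get
\[
\la\Psi_N^2v',v\ra(0^\pm)=\mp I_\pm+\cO(N^{-1/2})+o(1)\,.
\]
By (\ref{approxBC}), $\lim|I_++\kappa I_-|\lesssim N^{-1/2}$. Since $\re\kappa>0$, it follows that $\lim I_\pm\lesssim N^{-1/2}$. Then (\ref{Sob}), with $w=\Psi_Nv$ and $y=\Psi_Nv'$, gives $\lim|\Psi_NX(0^\pm)|^2\lesssim N^{-1/4}$. As $N$ is arbitrary and $\psi(+\infty)=0$, this and (\ref{glance}) prove that $|\Psi X(0^\pm)|\to0$.

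\emph{Step 4: the flux.} Now (\ref{out}) gives $D(0^+)\to0$. By (\ref{approxBC}),
\[
\la v'(0^-),v(0)\ra=i\kappa^{-1}\|\la P\ra^{1/4}v(0)\|^2+o(1)\,.
\]
By Green's formula in $\Omega$, the imaginary part of the left side is $-\eta\|u\|_{L^2(\Omega)}^2$, which tends to $0$ by (\ref{layer}). Since $\re\kappa^{-1}>0$, we get $\la P\ra^{1/4}v(0)\to0$. Together with $D(0^+)\to0$ and (\ref{approxBC}), this gives $|X(0^\pm)|\to0$.
\end{proof}

\begin{lemma}\label{L_half}
Let $\kappa\in\cD$. Then $\|(1-\rho K_0(z))^{-1}\|_z$ is bounded for $z\in\C^+$ with $|z|$ large.
\end{lemma}

\begin{proof}
For $\im z\leq1$, use Lemma \ref{L_high} and the Fredholm alternative. For a bounded holomorphic operator function $Y$ on $\im z\geq1$, set $[Y]=\limsup_{|z|\to\infty}\|Y(z)\|$. By the Poisson formula, $[Y]$ equals the upper limit along the line $\im z=1$. By (\ref{smooth}), $\tilde K=\tilde\Lambda_z^{-1/2}K_0(z)\tilde\Lambda_z^{1/2}$ is such a function. So (\ref{high}) gives
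\begin{equation}\label{semi}
[Y]\lesssim C_\kappa\,[(1-\rho\tilde K)Y],\qquad\kappa\in\cD\,.
\end{equation}
Consider the set of $\kappa\in\cD$ for which some $Y$ satisfies $[(1-\rho\tilde K)Y-1]<1$. By a finite Neumann sum, the bound $1$ can be replaced by $\frac12$. This set is open and contains $1$. Let $\kappa_j$ belong to it, with functions $Y_j$ achieving the bound $\frac12$, and let $\kappa_j\to\kappa\in\cD$. Then (\ref{semi}) gives $[Y_j]\lesssim1+|\rho_j-\rho|\,[Y_j]$. So $[Y_j]$ is bounded, and $Y_j$ also serves for $\kappa$ when $j$ is large. By connectedness, the set is all of $\cD$.

Thus $1-\rho\tilde K$ has a uniformly bounded right inverse for large $|z|$. It is the inverse, because the index is zero.
\end{proof}

\subsection{Proof of the Theorem \ref{T2}.}

Generation is not affected by bounded perturbations or by (\ref{gauge}), so it is enough to consider $Q_\kappa$ with $V=0$. The statement on groups follows from the one on semigroups by complex conjugation. If $\kappa\in\cD$, Lemma \ref{L_half} gives (\ref{inv}) for $\im z>\omega$ with $\omega$ large, and Proposition \ref{P_dyn} applies.

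Conversely, let $-iQ_\kappa$ generate a semigroup. For some $C$ and $\omega$,
\begin{equation}\label{HY}
(\im z-\omega)\|u\|\leq C\|(Q_\kappa-z)u\|,\qquad u\in D(Q_\kappa).
\end{equation}
Near a point $x_0\in\Sigma$, choose a smooth real $\vartheta$ with $|\nabla_\Sigma\vartheta|=1$. Put $b=-\partial_r\ell(x_0,d\vartheta)|_{r=0}>0$. Let $g_h$ be $e^{i\vartheta/h}$ times a bump function of width $h^{1/6}$ centred at $x_0$, normalized in $L^2(\Sigma)$. Then $P(s)g_h=bs\,g_h+o(1)$, uniformly for bounded $s$.

Let $y$ be compactly supported and smooth up to $0$ on each side, with $y(0^+)=y(0^-)$ and $y'(0^+)=\kappa y'(0^-)$. Apply (\ref{HY}) to $u=y(r/\eps^2)g_h$ and $z=h^{-2}+\eps^{-4}p$, with $p\in\C^+$. After multiplication by $\eps^4$, the terms coming from $J$ are $o(1)$. Letting $h\to0$ and rescaling to $b=1$, we get
\begin{equation}\label{model}
\im p\,\|y\|\leq C\|y''+(p+s)y\|\,.
\end{equation}
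By truncation, this also holds for rapidly decaying $y$.

Given $g\in C_c^\infty(\R\setminus\{0\})$, let $y_D$ be the decaying solution of $-y''-(p+s)y=g$ on each half-line, with $y_D(0)=0$. Then $\im p\,\|y_D\|\leq\|g\|$, and
\[
c_g:=y_D'(0^+)-\kappa y_D'(0^-)=\int_0^\infty g\,y_p\,ds+\kappa\int_{-\infty}^0g\,y_p\,ds\,.
\]
The function $(m_+-\kappa m_-)y_D-c_gy_p$ satisfies the interface conditions. So (\ref{model}) gives
\[
\im p\,|c_g|\,\|y_p\|\leq(C+1)\,|m_+-\kappa m_-|\,\|g\|\,.
\]
Taking the supremum over $g$ and using (\ref{Weyl}), we find $\im m_+\lesssim|m_+-\kappa m_-|$ in $\C^+$. By Lemma \ref{L_Airy}, $\kappa\in\cD$.\ \rule{0.5em}{0.5em}

\subsection{Complete scattering systems.}

\begin{corollary}\label{C_scat}
Assume (\ref{Vpos}). If $Q_{\theta_1,\theta_2}(V)$ is similar to a selfadjoint operator, then $\kappa,\bar\kappa\in\cD$. Conversely, let $\kappa,\bar\kappa\in\cD$, and assume that there are no eigenvalues or spectral singularities, in the sense that $1-\rho K(z)$ is injective for $z\notin\R$ and for $z\in\R\pm i0$. Then $\cW_\pm$ exist, are invertible, and $Q_{\theta_1,\theta_2}(V)=\cW_\pm H\cW_\pm^{-1}$.
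\end{corollary}

\begin{proof}
The first claim follows from Theorem \ref{T2}. For the second, (\ref{KV}) and (\ref{layer}) give $\|K(z)-K_0(z)\|_z\lesssim|z|^{-1/2}$ for $0<\im z\leq1$ and $|z|\geq1$. By the Poisson formula, this difference tends to $0$ as $z\to\infty$ in $\C^+$. So Lemma \ref{L_half} and complex conjugation give (\ref{inv}) for large non-real $z$. For bounded $z$, (\ref{inv}) follows from the Fredholm alternative and the norm continuity of $K(z)$ up to the real axis. Now apply Proposition \ref{P_wave}.
\end{proof}

\section{Wells in a semiclassical island and further perspectives.}\label{S_further}

Let $Q^\hbar_{\theta_1,\theta_2}(V)=\hbar^2Q_{\theta_1,\theta_2}(\hbar^{-2}V)$. The next result allows arbitrary wells above a positive level $E_0$, and hence shape resonances with exponentially long lifetimes. The parameters $\theta_j$ need not tend to $0$ with $\hbar$.

\begin{theorem}\label{T3}
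Let $d\geq3$ and $0\leq V\in C_c^\infty(\R^d)$. Assume that $x\cdot\nabla V\leq0$ on $\{V\leq E_0\}$, for some $E_0>0$. There is $r_1$ such that, if $\Sigma\subset\{|x|>r_1\}$, the conclusions of Theorem \ref{T1} hold for the pair $\{Q^\hbar_{\theta_1,\theta_2}(V),Q^\hbar_{0,0}(V)\}$ for all small $\hbar$, with $\delta$ and $C$ independent of $\hbar$.
\end{theorem}

\begin{proof}
Take $\supp V\subset\{|x|<r_1\}$ and $\overline U\subset\{|x|>r_1\}$. It suffices to bound $M(\hbar^{-2}V)$ uniformly. Let $z=\lambda+i\eta$ with $0<|\eta|\leq1$.

For $\lambda\geq E_0/(4\hbar^2)$ we use the exterior resolvent estimate of Cardoso and Vodev \cite{CV}, in the form proved by Datchev \cite{Da}. For $d\geq3$ and real potentials $W$ supported in a fixed ball and bounded in $C^1$, there are $r_1$, $C$, $h_0$ such that
\[
\|\la x\ra^{-1}1_{|x|>r_1}(-h^2\Delta+W-1\mp it)^{-1}1_{|x|>r_1}\la x\ra^{-1}\|\leq C/h,\qquad t>0,\quad0<h\leq h_0 .
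\]
With $h=\lambda^{-1/2}$ and $W=V/(\hbar^2\lambda)$, this is the required bound.

Let $\lambda\leq E_0/(4\hbar^2)$, and let $u\in H^2(\R^d)$ solve $(-\Delta+\hbar^{-2}V-z)u=F$, with $F$ supported in $U$. Denote by $N$ the $H^1$-norm of $u$ in a fixed ball centred at $0$ and containing $\overline U$. For real cutoffs $\chi$,
\begin{equation}\label{IMS}
\|\nabla(\chi u)\|^2+\int(\hbar^{-2}V-\lambda)|\chi u|^2=\|u\nabla\chi\|^2+\re\la F,\chi^2u\ra\,.
\end{equation}
Using this for two nested cutoffs supported in $\{V>E_0/2\}$, we get $\int_{V\geq E_0}|u|^2\lesssim\hbar^4N^2$. A cutoff equal to $1$ on $U$ and to $0$ on $\supp V$ gives
\begin{equation}\label{low}
\la\lambda\ra^{1/2}\|u\|_{L^2(U)}\lesssim N+\|F\|\,.
\end{equation}
Since $|\eta|\|u\|^2\leq|\la F,u\ra|$ and $\|\nabla u\|^2\leq|\lambda|\|u\|^2+|\la F,u\ra|$, we also have
\[
|\eta|\,\|u\|\|\nabla u\|\lesssim\la\lambda\ra^{1/2}|\la F,u\ra|\lesssim\|F\|(N+\|F\|)\,.
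\]
Finally, pair the equation with the Morawetz multiplier $2\nabla a\cdot\nabla u+(\Delta a)u$, where $a=\la x\ra$. For $d\geq3$ we have $\mathrm{Hess}\,a\geq\la x\ra^{-3}$ and $-\Delta^2a\geq\la x\ra^{-7}$, while $\nabla a\cdot\nabla V\leq0$ on $\{V\leq E_0\}$. Hence
\[
N^2\lesssim\|F\|N+|\eta|\,\|u\|\|\nabla u\|+\hbar^{-2}\int_{V\geq E_0}|u|^2\lesssim\|F\|(N+\|F\|)+\hbar^2N^2 .
\]
For small $\hbar$ this gives $N\lesssim\|F\|$, and (\ref{low}) concludes the proof.
\end{proof}

Some geometric assumption on $\Sigma$ is indispensable. The condition on $\kappa$ in the next statement holds for the choice $\theta_2=3\theta_1$ of \cite{FMN}, with any small imaginary $\theta_1\neq0$.

\begin{proposition}
There is a bounded domain in $\R^2$, with $C^\infty$ boundary, for which $-iQ_{\theta_1,\theta_2}(V)$ generates no strongly continuous semigroup when $0<|1+\kappa|^2<4|\kappa|$.
\end{proposition}

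\begin{proof}
We may consider $Q_\kappa$ with $V=0$. Near the origin, let $\Sigma$ be a graph $x_2=g(x_1)$, with $g(x_1)=\delta_j\sin(\omega_jx_1)$ on disjoint intervals $I_j$ accumulating at $0$. Choose $\omega_j$ so large that the middle third of $I_j$ contains $j+2$ periods. Then choose $\delta_j>0$ so small that $g$ can be taken smooth, with $|g'|<\frac12$.

Fix $j$ and write the time as $t=h\tau$. Consider the wave packet $\chi(x_1-2\tau,x_2)e^{i(x_1-\tau)/h}$, where $\chi\in C_c^\infty$ is supported in a small disc centred on the $x_1$-axis and disjoint from $\Sigma$. Let it travel over $j$ periods in the middle third of $I_j$. It crosses $\Sigma$ transversally $2j$ times. At each crossing, multiply it by the transmission coefficient, which is $2/(1+\kappa)$ inwards and $2\kappa/(1+\kappa)$ outwards, and add the reflected wave of geometrical optics. The crossings occur near inflection points of maximal slope. So, if the disc is small, the rays of each reflected wave are almost parallel and steeper than the graph. During this time they form no caustic and do not meet $\Sigma$ again.

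The resulting function is continuous across $\Sigma$ and solves $ih\partial_\tau u=-h^2\Delta u$ up to $\cO(h^2)$. Its defect $\partial_nu_+-\kappa\partial_nu_-$ is a smooth bounded amplitude times the oscillating factor. Subtract the product of this defect with $r_+\chi_0(r/h)$, where $\chi_0$ is a cutoff equal to $1$ near $0$. This gives an element of $D(Q_\kappa)$, and changes both the function and the equation by $\cO(h^{3/2})$ in $L^2$.

If the semigroup existed, Duhamel's formula would show that its norm at a time $\cO(h)$ is at least $|4\kappa/(1+\kappa)^2|^j-o(1)$ as $h\to0$. Since $j$ is arbitrary, this contradicts its boundedness on $[0,1]$.
\end{proof}

This example uses lines which cross $\Sigma$ arbitrarily many times. We do not know whether Theorem \ref{T1} holds for all hypersurfaces having finite order of contact with their tangent lines. For that question it would be enough to extend Proposition \ref{P_trace}, which is the only step of the proof where convexity is used.

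{\makeatletter\def\@currentlabel{1.1}\label{Theorem1}}
\end{document}
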